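\documentclass{article}

\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\ideg}{\operatorname{ideg}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{The repair bandwidth of Reed-Solomon codes with many failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

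\begin{document}
\maketitle

\begin{abstract}
Reed-Solomon codes are a standard way to protect data in distributed storage. For a full-length code of length $n$ and constant rate $R$, the bandwidth needed to repair $r\ge2$ failed nodes was known to lie between $\Omega(n+r\log n)$ and $O(n\log r)$ bits. Mardia, Bartan and Wootters asked for a better scheme or a matching lower bound.

We show that, over fields with suitable subfields, the optimal bandwidth of linear repair is $\Theta(n\log n/\log(n/r))$ for every $r$ and almost every set of $r$ failures. For $n^{1-o(1)}\le r=o(n)$ we also find the leading constant, which is $\log\frac1{1-R}$. The lower bound holds for every failure set and every Reed-Solomon code of rate $R$ in fixed characteristic. In characteristic two we also give schemes for \emph{all} failure sets: for infinitely many lengths, any $n^{\Omega(1-R)}$ failures can be repaired with $O(n\log\log n)$ bits, and for infinitely many lengths, any $n^{1-\eps}$ failures with $n(\log n)^{1-\Omega(1)}$ bits.
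\end{abstract}

\section{Introduction}

A distributed storage system encodes a file as a codeword and puts one symbol on each of $n$ nodes. With a Reed-Solomon (RS) code of dimension $k$, any $k$ nodes determine the file, so failed nodes can always be restored by downloading $k$ whole symbols. The \emph{repair problem}~\cite{DGWWR} asks how much less will do. Guruswami and Wootters~\cite{GW} showed that for a \emph{full-length} RS code, whose evaluation points are all $n$ elements of the field, one failure costs only a constant number of bits per survivor, although each survivor stores $\log n$ bits.

Nodes often fail together, or are repaired in batches. This paper is about how the cost grows with the number $r$ of failures. It turns out that, for typical failures, it does not grow by more than a constant factor until $r$ is $n^{1-o(1)}$.

\subsection{Previous work and our contributions}

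We fix the rate $R\in(0,1)$ and the characteristic, and put $\delta=1-R$. We work in the centralized model, in which one repair center downloads from the survivors and restores all the failed nodes.

For one failure of a full-length code, linear schemes need about $n\log(1/\delta)$ bits, and this is achieved at suitable rates~\cite{GW,DM}. Schemes for two or three failures appear in~\cite{DDKM,ZZ,DDKLM}. Mardia, Bartan and Wootters~\cite{MBW} gave a framework for any number of failures and a scheme with bandwidth $O(n\log(r/\delta))$. To our knowledge this is still the best asymptotic bound for full-length codes. The known lower bounds are the one for a single failure and the cut-set bound~\cite{CJMRS}, which together give $\Omega(n+r\log n)$. Other works treat multiple failures for specially chosen evaluation points in larger fields~\cite{TYB,LWJ}.

The first open problem in~\cite{MBW} asks for a better construction or a matching lower bound, and in particular what can be done for more than $n^R$ failures. The gap is as large as it could be. For any $r=n^{c}$ with $0<c<1$, the known schemes download a constant fraction of the file, while the known lower bounds are of the same order as for one failure. Our contributions are as follows.

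\begin{enumerate}
\item \textbf{A lower bound.} Theorem~\ref{thm:lower} shows that any linear scheme, for any set of $r=o(n)$ failures of any RS code of rate $R$, downloads at least
\[ n\left((1-\eps)\log\frac1\delta\cdot\frac{\log n}{\log(n/r)}-O_\eps(1)\right)\ \text{bits}. \]
For example, $r=n/\log n$ failures require $\Omega(n\log n/\log\log n)$ bits, where earlier bounds give $\Omega(n)$.

\item \textbf{A matching scheme for almost all failure sets.} Theorem~\ref{thm:typical} gives a scheme in which each survivor sends one explicit subfield symbol. Together with the lower bound it determines the optimal bandwidth of full-length codes with enough subfields (Corollary~\ref{cor:optimal}). For all but a $1/n$ fraction of the failure sets of size $r$, the optimum is
\[ \Theta\left(\frac{n\log n}{\log(n/r)}\right)\ \text{for every } r,
\qquad
(1+o(1))\log\frac1\delta\cdot\frac{n\log n}{\log(n/r)}\ \text{for } n^{1-o(1)}\le r=o(n). \]
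So $n^{0.99}$ typical failures cost $O(1)$ bits per survivor.

\item \textbf{Schemes for all failure sets.} For $n=2^t$, Theorem~\ref{thm:worst} and Corollary~\ref{cor:worst} give the following.
\begin{itemize}
\item If $t$ is a power of two, any $n^{\delta/96}$ failures can be repaired with $O(n\log\log n)$ bits.
\item Any $n^{1-\eps}$ failures can be repaired with $o(n\log n)$ bits for almost all $t$, and with $O(n(\log n)^{1-c})$ bits for infinitely many $t$, where $c=c(R,\eps)>0$.
\end{itemize}
In both cases the scheme of~\cite{MBW} uses $\Theta(n\log n)$ bits, so it is not asymptotically optimal even in the worst case.
\end{enumerate}

We do not determine the worst-case bandwidth exactly. Our schemes need the field to have subfields of suitable sizes, and our lower bound, like those of~\cite{GW,DM}, is for linear schemes.

The passage between repair schemes and dual codewords, and the idea of dividing by the polynomial that vanishes on the failed nodes, come from~\cite{GW,MBW}. Parity checks among the downloaded traces were used in~\cite{KLK,KKLK} to tolerate errors while repairing one failure. Our lower bound is a bound on the dimension of subspace subcodes of RS codes. These were studied in~\cite{HMS} when all coordinates use the same subspace, whereas here the subspaces are arbitrary. Other tools are credited where they are used.

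\paragraph{Organization.} Section~\ref{sec:prelim} has notation and definitions. Section~\ref{sec:framework} gives one necessary and one sufficient condition for repair. The first is used for the lower bound in Section~\ref{sec:lower}, and the second for the schemes in Section~\ref{sec:schemes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base two. The field $F$ has characteristic $p$ and size $p^t$. Implied constants may depend on $p$ and $R$. For $S\subseteq F$ we put $F_S(X)=\prod_{\alpha\in S}(X-\alpha)$.

For a linear code $U$ and a set $J$ of coordinates, $U_J$ is the subcode of vectors supported in $J$. An \emph{information set} of $U$ is a set of $\dim U$ coordinates on which no nonzero vector of $U$ vanishes identically.

\paragraph{Polynomials attached to a subfield.}
Let $K\subseteq F$ be a subfield of size $q$ and \emph{index} $m=[F:K]$. Put $\cR_K=F[x_j: j\in\Z/m]$. For $P\in\cR_K$, let $\ideg P$ be its largest degree in any one variable. We identify $\alpha\in F$ with the point $(\alpha,\alpha^q,\dots,\alpha^{q^{m-1}})$. We write $P(\alpha)$ for the value of $P$ at this point, and $\fm_\alpha$ for the ideal generated by the $x_j-\alpha^{q^j}$.

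Let $\sigma$ be the ring automorphism of $\cR_K$ that raises coefficients to the power $q$ and sends $x_j$ to $x_{j+1}$. It preserves $\ideg$ and every $\fm_\alpha$, and $(\sigma P)(\alpha)=P(\alpha)^q$.

\subsection{Definitions}

Let $A\subseteq F$ have size $n$, and let $k=\lfloor Rn\rfloor$. In the RS code with evaluation set $A$, the file is a polynomial $f\in F[X]$ of degree less than $k$, and node $\alpha\in A$ stores $f(\alpha)$. The dual code consists of the vectors $(\nu_\alpha g(\alpha))_{\alpha\in A}$ with $\deg g<n-k$, for certain fixed nonzero $\nu_\alpha$. For the full-length code, $A=F$ and we may take $\nu_\alpha=1$.

\begin{definition}
Let $I\subseteq A$ have size $r$, where $1\le r\le n-k$. A \emph{linear repair scheme} for $I$ is a family of $\Fp$-linear maps $\phi_\alpha:F\to\Fp^{b_\alpha}$, for $\alpha\in A\setminus I$, such that the values $\phi_\alpha(f(\alpha))$ determine $f$ on $I$. Its \emph{bandwidth} is $\sum_\alpha b_\alpha\log p$ bits. We write $\bw(I)$ for the least bandwidth of such a scheme.
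\end{definition}

A scheme that is linear over any subfield is linear in this sense. Two bounds are immediate:
\begin{equation}\label{eq:trivial}
\bw(I)\ge k\log p,\qquad \bw(I)\ge\min(r,k)\log|F|.
\end{equation}
The first holds because fewer than $k$ nodes say nothing about a failed one, and the second by counting the possible contents of $I$.

\section{Framework}\label{sec:framework}

We start with the necessary condition. The argument is that of~\cite{GW} for one failure.

\begin{proposition}\label{prop:necessary}
Suppose $I$ has a linear repair scheme in which node $\alpha$ sends $b_\alpha$ symbols of $\Fp$. Then there is an $\Fp$-linear space $G$ of polynomials of degree less than $n-k$ such that $\dim G\ge rt$, and $G(\alpha)=\{g(\alpha):g\in G\}$ has dimension at most $b_\alpha$ for every $\alpha\notin I$.
\end{proposition}

\begin{proof}
The message of node $\alpha$ is equivalent to the values $\tr_{F/\Fp}(vf(\alpha))$ for $v$ in a subspace $V_\alpha\subseteq F$ of dimension at most $b_\alpha$. Take any $(c_\alpha)\in F^I$. The functional $f\mapsto\tr_{F/\Fp}\sum_{\alpha\in I}c_\alpha f(\alpha)$ vanishes when all the messages do, so it is a linear combination of them. Hence there are $c_\alpha\in V_\alpha$, for $\alpha\notin I$, with $\tr_{F/\Fp}\sum_{\alpha\in A}c_\alpha f(\alpha)=0$ for all $f$. Since $f$ can be scaled by $F$, the vector $c$ is a dual codeword. Thus
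\[ G=\{g:\deg g<n-k,\ \nu_\alpha g(\alpha)\in V_\alpha\text{ for all }\alpha\notin I\} \]
maps onto $F^I$.
\end{proof}

For the sufficient condition we take the full-length code. The condition turns repair into an interpolation problem in $\cR_K$.

\begin{definition}
Let $K\subseteq F$ be a subfield of size $q$. A point $\alpha\in F$ is \emph{$K$-separated} from $S\subseteq F$ if there is $P\in\cR_K$ with $\ideg P\le\delta(q-1)-1$, with $P(\alpha)\neq0$, and with $P\in\fm_\beta^2$ for all $\beta\in S$.
\end{definition}

\begin{theorem}\label{thm:framework}
Let $K_1,\dots,K_w$ be subfields of $F$. Suppose $I=\{\alpha_1,\dots,\alpha_r\}$ is partitioned into sets $I_1,\dots,I_w$ so that each $\alpha_j\in I_i$ is $K_i$-separated from $\{\alpha_{j+1},\dots,\alpha_r\}$. Then $I$ can be repaired in the full-length code if each survivor $\gamma$ sends
\[ \tr_{F/K_i}\left(\frac{f(\gamma)}{F_{I_i}(\gamma)}\right),\qquad i=1,\dots,w. \]
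In particular $\bw(I)\le(n-r)\sum_i\log|K_i|$.
\end{theorem}

\begin{proof}
We recover $f(\alpha_1),f(\alpha_2),\dots$ in order. Suppose we have reached $\alpha_j\in I_i$, and let $K=K_i$ have size $q$ and index $m$. For $P\in\cR_K$, let $\langle P\rangle\in F[X]$ be the result of substituting $(X,X^q,\dots,X^{q^{m-1}})$ into $P+\sigma P+\dots+\sigma^{m-1}P$. This polynomial has degree at most $\ideg P\cdot\frac{n-1}{q-1}$. Its value at $\gamma\in F$ is $\tr_{F/K}P(\gamma)\in K$. It is divisible by $(X-\beta)^2$ if $P\in\fm_\beta^2$.

For $\alpha_l\in I_i$, let $P_l$ be a separating polynomial with $P_l(\alpha_l)=1$. Let $e_l=\langle\zeta_0P_l\rangle$, where $\tr_{F/K}\zeta_0=1$. Then $e_l(\alpha_l)=1$, and $e_l$ vanishes doubly at all later points of $I$.

Given $\zeta\in F$, start with $h=\langle\zeta(x_0-\alpha_j)P_j\rangle$. It satisfies
\begin{equation}\label{eq:jets}
h\equiv\zeta(X-\alpha_j)\bmod(X-\alpha_j)^2,\qquad h\equiv0\bmod (X-\alpha_l)^2\quad(l>j).
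\end{equation}
Go through the $l<j$ with $\alpha_l\in I_i$ in decreasing order, replacing $h$ by $h-h(\alpha_l)e_l$ each time. The final $h$ vanishes on $I_i$. It still satisfies \eqref{eq:jets}, takes values in $K$ on $F$, and has degree at most $\delta(n-1)$.

So $g=h/F_{I_i}$ is a polynomial of degree less than $n-k$, with $g(\alpha_j)=\zeta/F_{I_i}'(\alpha_j)$ and $g(\alpha_l)=0$ for $l>j$. Taking the trace of $\sum_\gamma f(\gamma)g(\gamma)=0$ gives
\[ \tr_{F/K}\left(\frac{\zeta f(\alpha_j)}{F'_{I_i}(\alpha_j)}\right)
=-\sum_{l<j}\tr_{F/K}\big(g(\alpha_l)f(\alpha_l)\big)-\sum_{\gamma\notin I}h(\gamma)\,\tr_{F/K}\left(\frac{f(\gamma)}{F_{I_i}(\gamma)}\right). \]
The repair center knows the right side for every $\zeta$, and so it knows $f(\alpha_j)$.
\end{proof}

\section{A lower bound for all RS codes}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every prime $p$, rate $R\in(0,1)$ and $\eps>0$ there is a constant $C$ with the following property. For every RS code of length $n$ and dimension $\lfloor Rn\rfloor$ over a finite field of characteristic $p$, and every set $I$ of $r$ nodes with $1\le r\le n/C$,
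\[ \bw(I)\ge n\left((1-\eps)\log\frac1\delta\cdot\frac{\log n}{\log(n/r)}-C\right). \]
\end{theorem}

Here is the idea. Suppose each node sends $b$ symbols. The space $G$ of Proposition~\ref{prop:necessary} uses only a $\delta$ fraction of the available degrees, so multiplying it by suitable powers of $X$ increases its dimension by a factor of about $1/\delta$. After about $b$ applications of Frobenius, these multipliers look like polynomials of very low degree, and we can do it again. There is time for about $(\log_pn)/b$ rounds, and there is room for a total growth of only $n/r$.

Nodes may send different amounts, so we choose the length of each round adaptively. We use the following inequality, proved in Section~\ref{sec:pfwindow}.

\begin{lemma}\label{lem:window}
Let $0<\rho<1$ and $1\ge\lambda_1\ge\dots\ge\lambda_L\ge0$. Let $\mu_1,\dots,\mu_L\ge0$ have sum $1$, with $\mu_u=0$ whenever $\lambda_u\le\rho$. Put $\theta=\ln\frac1{1-\rho}\big/\sum_u\lambda_u$. Then for some $i\in[L]$,
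\[ 1+\sum_{u\le i,\ \mu_u>0}\mu_u\frac{\rho}{\lambda_u-\rho}\ \ge\ e^{\theta i}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta>0$ be small in terms of $R$ and $\eps$, and let $C$ be large in terms of $p$, $R$ and $\eta$. Put $s=\log_pn$. Consider a scheme that downloads $bn$ symbols of $\Fp$. We may assume $b\le s\log(1/\delta)/\log(n/r)$, since otherwise we are done. Then $b\le\eta^2s$ and $r+1\le\eta n$.

Put $\beta=\lfloor b/\eta\rfloor\le\eta s$. At most $\eta n$ nodes send more than $\beta$ symbols. Let $S$ be the union of $I$ and these nodes, and multiply the space of Proposition~\ref{prop:necessary} by $F_S$. We get an $\Fp$-space $G$ of dimension at least $rt$, made of polynomials of degree less than $n-(R-2\eta)n$. Writing now $b_\alpha=\dim G(\alpha)$, we have $b_\alpha\le\beta$ for all $\alpha\in A$, and $\sum_\alpha b_\alpha\le bn$.

\paragraph{Parameters.}
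Let $h=p^a$ be the largest power of $p$ that is at most $\eta^2n$. Set
\[ N=\lceil n/h\rceil,\qquad T=\lfloor(R-3\eta)n/h\rfloor,\qquad\rho=T/N\ge R-5\eta,\qquad\ell=\lceil\log_p(1/\eta)\rceil. \]
For $u\in[\beta]$, let $n_u$ be the number of $\alpha$ with $b_\alpha\ge u$, and let $\lambda_u=\lceil n_u/h\rceil/N\le1$. Then $\sum_u\lambda_u\le b+\eta^2\beta\le(1+\eta)b$. Define
\[ \theta=\frac{\ln\frac1{1-\rho}}{\ell+\sum_u\lambda_u}. \]

\paragraph{Extending scalars.}
Let $\cM=\bigoplus_{\alpha\in A}G(\alpha)\otimes_{\Fp}F$. It has dimension at most $bn\le tn$ over $F$. It is a module over the algebra $F^A$ of functions on $A$, acting through the second tensor factor. Evaluation is injective on $G$, so $W_0=G\otimes_{\Fp}F$ is an $F$-subspace of $\cM$ of dimension at least $rt$.

For $j\ge0$, define an $F^A$-linear map $\pi_j:\cM\to F^A$ by $v\otimes c\mapsto cv^{p^j}$ in each coordinate. Moore matrices of $\Fp$-independent elements are invertible. Hence any $b_\alpha$ consecutive maps $\pi_j$ are jointly injective on $G(\alpha)\otimes F$.

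Let $D_i\subseteq F^A$ be the span of the functions $\alpha\mapsto\alpha^{chp^i}$ for $c=0,\dots,T$. A product of subspaces means the span of all products. Call $W\subseteq\cM$ a \emph{stage-$j_0$ space} if $W=W_0\prod_{i\in J}D_i$ for some $J\subseteq[j_0]$.

\begin{claim}\label{cl:degree}
If $W$ is a stage-$j_0$ space and $j_0+\ell<j\le a$, then every function in $\pi_j(W)$ is a polynomial in $\alpha^{p^j}$ of degree less than $n-Th$.
\end{claim}

\begin{proof}
For $g\in G$, the function $g(\alpha)^{p^j}$ is a polynomial in $\alpha^{p^j}$ of the same degree as $g$. For $i\le j_0$ the number $hp^{i-j}$ is an integer, so $D_i$ consists of polynomials in $\alpha^{p^j}$ of degree at most $Thp^{i-j}$. These degrees add up to at most $Thp^{-\ell}\le\eta n$. The total is less than $n-(R-3\eta)n\le n-Th$.
\end{proof}

\begin{claim}\label{cl:growth}
If $W$ is a stage-$j_0$ space and $j_0+\ell+\beta\le a$, then for some $j_0'>j_0$ there is a stage-$j_0'$ space $W'$ with $\dim W'\ge e^{\theta(j_0'-j_0)}\dim W$.
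\end{claim}

\begin{proof}
Put $j_1=j_0+\ell$, and let $\cM_u$ be the common kernel of $\pi_{j_1+1},\dots,\pi_{j_1+u}$. These are submodules, with $\cM_0=\cM$ and $\cM_\beta=0$. For any subspace $Y\subseteq\cM$ let $Z_u(Y)=\pi_{j_1+u}(Y\cap\cM_{u-1})$. Then
\[ \dim Y=\sum_{u=1}^\beta\dim Z_u(Y). \]

Fix $u$ with $Z=Z_u(W)\ne0$, and let $j=j_1+u$. View the elements of $Z$ as polynomials in $\alpha^{p^j}$, as in Claim~\ref{cl:degree}. Elements of $\cM_{u-1}$ vanish at every $\alpha$ with $b_\alpha<u$, so these polynomials have at least $n-n_u$ roots. Hence the set $\Delta$ of degrees of nonzero elements of $Z$ lies in $[n-n_u,\,n-Th)$. Also $|\Delta|=\dim Z$.

It follows that $\lambda_u>\rho$, and that each residue class modulo $h$ contains at most $\lceil n_u/h\rceil-T=N(\lambda_u-\rho)$ elements of $\Delta$. When we pass to $\Delta+\{0,h,\dots,Th\}$, each class that meets $\Delta$ gains at least $T=N\rho$ elements. All these numbers are degrees of polynomials in $ZD_j$. They are less than $n$, so the corresponding functions on $A$ are independent. Therefore
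\[ \dim ZD_j\ge\left(1+\frac\rho{\lambda_u-\rho}\right)\dim Z. \]

For $i\in[\beta]$, let $W'=WD_{j_1+1}\cdots D_{j_1+i}$. Since each $D_j$ contains $1$ and $\cM_{u-1}$ is a submodule, $Z_u(W')$ contains $Z_u(W)$ for every $u$, and contains $Z_u(W)D_{j_1+u}$ for $u\le i$. With $\mu_u=\dim Z_u(W)/\dim W$, we get
\[ \frac{\dim W'}{\dim W}\ge1+\sum_{u\le i,\ \mu_u>0}\mu_u\frac\rho{\lambda_u-\rho}. \]
Apply Lemma~\ref{lem:window} after putting $\ell$ extra terms with $\lambda=1$ and $\mu=0$ in front. The index it gives cannot be one of the extra ones. So the right side is at least $e^{\theta(\ell+i)}$ for some $i\in[\beta]$, and we take $j_0'=j_1+i$.
\end{proof}

Starting from $W_0$, apply Claim~\ref{cl:growth} as long as possible. We end at a stage $j_0>a-\ell-\beta\ge(1-2\eta)s$, with a subspace of $\cM$ of dimension at least $e^{\theta j_0}rt$. Since $\dim\cM\le tn$, we have $\theta j_0\le\ln(n/r)$. Hence
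\[ \ell+(1+\eta)b\ \ge\ (1-2\eta)\,s\cdot\frac{\ln\frac1{\delta+5\eta}}{\ln(n/r)}. \]
The bandwidth is $bn\log p$, and $s\log p=\log n$, so the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:window}}\label{sec:pfwindow}

Let $\Gamma_i$ be the left side of the inequality, with $\Gamma_0=1$. Let $c_u=\max(\lambda_u-\rho,0)/\rho$ and $c_{L+1}=0$. This sequence is nonincreasing and $c_1>0$. Suppose $\Gamma_i<e^{\theta i}$ for all $i\in[L]$. Summation by parts gives
\begin{equation}\label{eq:abel}
1=\sum_uc_u(\Gamma_u-\Gamma_{u-1})=\sum_i(c_i-c_{i+1})(\Gamma_i-1)<\sum_i(c_i-c_{i+1})(e^{\theta i}-1)=\int_0^Lc_{\lceil x\rceil}\,\theta e^{\theta x}\,dx.
\end{equation}
Let $\varphi(x)=\theta\int_0^x\lambda_{\lceil y\rceil}\,dy$, so that $e^{\varphi(x)}\le e^{\varphi(L)}=1/(1-\rho)$. Consider $x$ with $\lambda=\lambda_{\lceil x\rceil}>\rho$. Monotonicity gives $\theta x\le\varphi(x)/\lambda$, and so
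\[ e^{\theta x}\le e^{\varphi(x)}(1-\rho)^{1-1/\lambda}. \]
Bernoulli's inequality gives $\lambda-\rho\le\lambda(1-\rho)^{1/\lambda}$. So the integrand in \eqref{eq:abel} is at most $\frac{1-\rho}\rho\varphi'(x)e^{\varphi(x)}$. The same bound is trivial where $\lambda\le\rho$. The integral is therefore at most $\frac{1-\rho}{\rho}\big(\frac1{1-\rho}-1\big)=1$, a contradiction. \qed

\section{Centralized repair schemes for full-length RS codes}\label{sec:schemes}

From now on $A=F$, so $n=p^t$. Both constructions check the hypothesis of Theorem~\ref{thm:framework}.

\subsection{Main construction: almost all failure sets}

\begin{theorem}\label{thm:typical}
Let $K\subseteq F$ be a subfield of size $q$ and index $m$. Suppose that
\[ d=\lfloor\delta(q-1)\rfloor-4\lceil\log q\rceil\ge1\qquad\text{and}\qquad1\le r\le\frac{d^m}{8(m+1)}. \]
Then all but a $1/n$ fraction of the sets $I$ of size $r$ can be repaired by having each survivor $\gamma$ send $\tr_{F/K}(f(\gamma)/F_I(\gamma))$. For these sets $\bw(I)\le(n\log n)/m$.
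\end{theorem}

\begin{corollary}\label{cor:optimal}
The following hold for all but a $1/n$ fraction of the sets $I$ of size $r$.
\begin{enumerate}
\item[(a)] If $t$ is a power of $2$ or of $6$, and $1\le r\le n-k$, then $\bw(I)=\Theta\big(n\log n/\log(n/r)\big)$.
\item[(b)] If $t$ is a power of $6$, and $n^{1-o(1)}\le r=o(n)$, then
\[ \bw(I)=(1+o(1))\log\frac1\delta\cdot\frac{n\log n}{\log(n/r)}. \]
\end{enumerate}
The lower bounds hold for all $t$ and all $I$.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower} and \eqref{eq:trivial}. For the upper bounds, put $x=\log(n/r)$ and fix $\eta>0$. For large $q$ we have $d\ge\delta^{1+\eta}q$. So if $q$ and $x$ exceed suitable constants, Theorem~\ref{thm:typical} applies to any divisor $m$ of $t$ with
\[ m\le m^*=\frac{x}{(1+2\eta)\log(1/\delta)}. \]

For (a), if $x$ is bounded we download $k$ whole symbols. Otherwise we take the largest divisor $m$ of $t$ with $m\le cx$, for a small constant $c$. Then $m=\Omega(x)$, and $q\ge2^{1/c}$ is large.

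For (b), both $m^*$ and $t/m^*$ tend to infinity. The numbers $2^i3^j$ with $i,j\in\Z$ are dense in the positive reals, so $t$ has a divisor between $(1-o(1))m^*$ and $m^*$. Now let $\eta\to0$.
\end{proof}

\begin{remark}[Cooperative repair]
Corollary~\ref{cor:optimal} is unchanged if the total bandwidth also counts traffic between replacement nodes. One of them can act as the center and forward the other symbols. This costs less than $r\log n$ further bits, which the stated bounds absorb.
\end{remark}

To prove Theorem~\ref{thm:typical}, we first show by symmetry that a given failed node is separated from the others with probability at least $1/2$. We then need to amplify this probability while adding almost nothing to the degree. For this we use the next lemma, whose proof is an instance of Talagrand's induction method~\cite{Tal}. Write $S_\pi$ for a random subset of a finite ground set that contains each element independently with probability $\pi$.

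\begin{lemma}\label{lem:amplify}
Let $\cE$ be a nonempty family of sets that is closed under taking subsets. Let $\Delta(S)$ be the least number of elements whose removal puts $S$ in $\cE$. For $0\le\pi<1/2$,
\[ \mathbb E\,2^{\Delta(S_\pi)}\cdot\Pr[S_{2\pi}\in\cE]\le1. \]
\end{lemma}

\begin{proof}
We use induction on the size of the ground set; the empty case is trivial. Fix an element $x$. On the remaining elements, let $\cE_0=\{S:S\in\cE\}$ and $\cE_1=\{S:S\cup\{x\}\in\cE\}$. Let their probabilities under $S_{2\pi}$ be $a$ and $\lambda a$, where $0\le\lambda\le1$. If $x\in S_\pi$, we may either keep $x$ or remove it. So by induction,
\[ \mathbb E\,2^{\Delta(S_\pi)}\le\frac{1-\pi+\pi\min(1/\lambda,2)}a\le\frac{1+2\pi(1-\lambda)}a. \]
Now multiply by $\Pr[S_{2\pi}\in\cE]=a(1-2\pi(1-\lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $\mathcal P=\{P\in\cR_K:\ideg P<d\}$. Since $d\le q$, distinct monomials in $\mathcal P$ become distinct powers of $X$ below $X^n$. So $\mathcal P$ is a code of dimension $d^m$ with coordinates indexed by $F$. It is invariant under the translations $x_j\mapsto x_j+\gamma^{q^j}$.

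For $S\subseteq F$, let $\mathcal P(S)=\mathcal P\cap\bigcap_{\beta\in S}\fm_\beta^2$. Let $Z(S)\subseteq F$ be the set of common zeros of $\mathcal P(S)$.

\begin{claim}\label{cl:closure}
$|Z(S)|/n\le(m+1)|S|/d^m$.
\end{claim}

\begin{proof}
The space $\mathcal P(S)$ has codimension at most $(m+1)|S|$ in $\mathcal P$. So $Z(S)$ meets any information set of $\mathcal P$ in at most that many points. Average over the $n$ translates of one information set.
\end{proof}

Let $\cE=\{S\subseteq F\setminus\{0\}:0\notin Z(S)\}$ and $\pi=r/(n-1)$. For a random set $S_{2\pi}\subseteq F$, translation invariance and Claim~\ref{cl:closure} give
\[ \Pr[0\in Z(S_{2\pi})]=\frac{\mathbb E|Z(S_{2\pi})|}n\le\frac{4r(m+1)}{d^m}\le\frac12. \]
Hence $\Pr[S_{2\pi}\setminus\{0\}\in\cE]\ge1/2$. By Lemma~\ref{lem:amplify} on the ground set $F\setminus\{0\}$, we have $\Pr[\Delta(S_\pi)>v]\le2^{-v}$ for every integer $v\ge0$.

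Take $v=2m\lceil\log q\rceil$, so $2^{-v}\le n^{-2}$. The binomial variable $|S_\pi|$ has integer mean $r$, and so it is at least $r$ with probability at least $1/2$. Since $\Delta$ is monotone, a uniformly random $S\subseteq F\setminus\{0\}$ of size $r-1$ has $\Delta(S)>v$ with probability at most $2/n^2$.

Suppose $\Delta(S)\le v$. Take $P\in\mathcal P$ with $P(0)\ne0$ that lies in $\fm_\beta^2$ for all but at most $v$ points $\beta\in S$. For each exceptional $\beta$, multiply $P$ by a factor $(x_j-\beta^{q^j})^2$, using each $j$ at most $2\lceil\log q\rceil$ times. The product has $\ideg$ at most $d-1+4\lceil\log q\rceil\le\delta(q-1)-1$. So $0$ is $K$-separated from $S$.

By translation and a union bound, with probability at least $1-2r/n^2\ge1-1/n$, every $\alpha\in I$ is $K$-separated from $I\setminus\{\alpha\}$. Apply Theorem~\ref{thm:framework} with $w=1$.
\end{proof}

\subsection{A construction for all failure sets}

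\begin{theorem}\label{thm:worst}
Let $n=2^t$, and let $m_1,\dots,m_w$ be pairwise coprime divisors of $t$. Put
\[ M=m_1\cdots m_w,\qquad Q=2^{t/M},\qquad d=\left\lfloor\frac{\delta Q}{16M}\right\rfloor, \]
and suppose $d\ge2$. Then every set $I$ with $|I|\le d^{\,M\left(1-(1-\delta/48)^w\right)}$ satisfies
\[ \bw(I)\le n\log n\sum_{i=1}^w\frac1{m_i}. \]
\end{theorem}

\begin{corollary}\label{cor:worst}
Let $n=2^t$ and fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $t$ is a power of two, then $\bw(I)=O(n\log\log n)$ whenever $|I|\le n^{\delta/96}$.
\item[(b)] There is $c>0$ such that, for infinitely many $t$, $\bw(I)=O_\eps(n(\log n)^{1-c})$ whenever $|I|\le n^{1-\eps}$.
\item[(c)] For $t$ in a set of natural density one, $\bw(I)=o(n\log n)$ whenever $|I|\le n^{1-\eps}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $w=1$ and let $Q$ be the least subfield size that is at least $(32t/\delta)^2$. Then $d\ge\sqrt Q$ and $\log Q=O(\log t)$.

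For (b) and (c), fix $w$ with $(1-\delta/48)^w\le\eps/2$. If $Q\ge(32M/\delta)^{2/\eps}$, then $d\ge Q^{1-\eps/2}$, and the theorem covers all sets of size at most $n^{1-\eps}$.

For (b), let the $m_i$ be distinct primes in $[y,2y]$, with $y$ large, and let $t=M\lceil(2/\eps)\log(32M/\delta)\rceil$. Then $t=O(y^w\log y)$, so $\sum_i1/m_i=O(t^{-1/(w+1)})$.

For (c), fix $y$. The sum of the reciprocals of the primes diverges, so the density of integers with at least $w$ distinct prime factors in $[y,y']$ tends to one as $y'\to\infty$. For all large such $t$ the bandwidth is at most $(w/y)\,n\log n$. Now let $y$ grow slowly with $t$.
\end{proof}

\begin{remark}[Why several subfields?]
Suppose $I$ is a subfield of index $L\le1/\delta$ that contains $K$. On $I$ the variables of $\cR_K$ coincide in groups of $L$. So any $P$ with $\ideg P<\delta(q-1)$ restricts to a univariate polynomial of degree less than $|I|-1$, and its values on $I$ sum to zero. No point of $I$ is then $K$-separated from the rest. Thus, with one fixed subfield, Theorem~\ref{thm:framework} cannot in general go beyond $n^{O(\delta)}$ failures.
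\end{remark}

The proof of Theorem~\ref{thm:worst} places a part of $I$ on a variety of low degree with a small tangent space $U$. The equations of the variety handle the directions normal to $U$. The equations $x_j=x_{j-1}^q$ handle $U$ itself, but they have large degree. The following lemma lets us spread their cost over all the variables. It is proved in Section~\ref{sec:pfforms}.

\begin{lemma}\label{lem:forms}
Let $E$ be a field of characteristic two and let $z$ be a power of two. Let $U\subseteq E^m$ have basis $u_1,\dots,u_s$, and suppose
\begin{equation}\label{eq:hall}
|J|\ge3z\dim U_J\qquad\text{for every set $J$ of coordinates.}
\end{equation}
Then there is a set $J$ of $s(z-1)$ coordinates such that the monomial $(\tau_1\cdots\tau_s)^{z-1}$ has a nonzero coefficient in $\prod_{j\in J}(u_{1j}\tau_1+\dots+u_{sj}\tau_s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
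Let $K_i$ be the subfield of index $m_i$, and $K_0$ the subfield of index $M$. We show that every nonempty $S\subseteq I$ contains a point $\alpha$ that is $K_i$-separated from $S\setminus\{\alpha\}$ for some $i\in[w]$. Removing such points one at a time gives the ordering and partition required by Theorem~\ref{thm:framework}.

We begin in $\cR_{K_0}$. Call a polynomial there \emph{small} if its $\ideg$ is less than $d$.

\begin{claim}\label{cl:equations}
There is a product $a$ of at most $M$ small polynomials such that $S'=\{\beta\in S:a(\beta)\ne0\}$ is nonempty and has the following property. At each $\alpha\in S'$, the gradients of the small polynomials that vanish on $S'$ form a space of dimension at least $M(1-\delta/48)^w$.
\end{claim}

\begin{proof}
Start with $a=1$, $S'=S$ and $J=\Z/M$. Repeat the following step while $d^{|J|}>|S|$.

By counting coefficients, some nonzero small polynomial in the variables indexed by $J$ vanishes on $S'$. Take one, $g$, of least total degree. It is not a square, since its square root would have smaller degree. As $F$ is perfect of characteristic two, some partial derivative $\partial_jg$ is nonzero. By minimality, $\partial_jg$ does not vanish on all of $S'$. Multiply $a$ by $\partial_jg$, shrink $S'$ accordingly, and delete $j$ from $J$.

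At the end $|J|\le\log_d|S|$, so there were at least $M(1-\delta/48)^w$ steps. Each chosen $g$ vanishes on the final $S'$, and its derivative $\partial_jg$ vanishes nowhere on it. Later polynomials do not involve $x_j$. So the gradients of the chosen polynomials are independent at every point of $S'$.
\end{proof}

Fix $\alpha\in S'$, and let $N\subseteq F^{\Z/M}$ be this space of gradients. The small polynomials that vanish on $S'$ are preserved by $\sigma$. So $N$ is invariant under the \emph{twisted shift} $(v_j)_j\mapsto(v_{j-1}^Q)_j$. Let $\Gamma_i$ be the subgroup of $\Z/M$ of order $m_i$, and let $N_i$ be the projection of $N$ to the coordinates in $\Gamma_i$.

\begin{claim}\label{cl:direction}
For some $i\in[w]$ we have $\dim N_i\ge(1-\delta/48)m_i$.
\end{claim}

\begin{proof}
Let $\Omega_i\subseteq\Gamma_i$ be an information set of $N_i$. By shift invariance, a vector of $N$ that vanishes on a translate $\Omega_i+j$ also vanishes on $\Gamma_i+j$. Apply this for $i=1,\dots,w$ in turn. A vector of $N$ that vanishes on $\Omega_1+\dots+\Omega_w$ must then vanish on $\Gamma_1+\dots+\Gamma_w=\Z/M$. Hence $\prod_i\dim N_i\ge\dim N\ge\prod_i(1-\delta/48)m_i$.
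\end{proof}

Fix this $i$, and write $K=K_i$, $m=m_i$ and $q=|K|=Q^{M/m}$. Map $\cR_{K_0}$ to $\cR_K$ by
\[ x_{jM/m+l}\mapsto x_j^{Q^l}\qquad(0\le j<m,\ 0\le l<M/m). \]
This map preserves values on $F$, and it projects gradients to the coordinates in $\Gamma_i$. It sends small polynomials to polynomials of $\ideg$ at most
\[ (d-1)\frac{q-1}{Q-1}\le\frac{dq}Q\le D:=\frac{\delta q}{16M}. \]
From now on we work in $\cR_K$, and we write $a$ for the image of $a$. Thus $\ideg a\le MD$.

Let $U=N_i^\perp\subseteq F^m$ and $s=\dim U\le\delta m/48$. There are polynomials $g_1,\dots,g_{m-s}$, of $\ideg$ at most $D$, that vanish on $S'$ and whose gradients at $\alpha$ form a basis of $N_i$.

Let $z$ be the power of two with $8/\delta\le z<16/\delta$. The space $U$ is invariant under the twisted shift for $K$, so every translate of an information set $\Omega$ of $U$ is again one. For any set $J$ of coordinates, $\dim U_J\le|J\cap(\Omega+j)|$ for all $j$. Averaging over $j$ gives $\dim U_J\le|J|s/m\le|J|/(3z)$. So Lemma~\ref{lem:forms} applies to a basis of $U$. With the set $J$ that it provides, define
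\[ \Phi=\prod_{l=1}^{m-s}g_l^{z-1}\prod_{j\in J}(x_j-x_{j-1}^q),\qquad
\chi=1-\prod_j(x_j-\alpha^{q^j})^{q-1},\qquad\Psi=a^z\,\Phi\,\chi. \]
Note that $\chi(\beta)=1-(\beta-\alpha)^{n-1}$ is the indicator of $\alpha$ on $F$. Let $\fm_\beta^{[z]}$ be the ideal generated by the $z$-th powers of the elements of $\fm_\beta$. In characteristic two, it is generated by the $z$-th powers of any system of affine coordinates centered at $\beta$. In particular it contains $\fm_\beta^{m(z-1)+1}$.

\begin{claim}\label{cl:frobenius}
$\Psi\in\fm_\beta^{[z]}$ for every $\beta\in S\setminus\{\alpha\}$, and $\Psi\notin\fm_\alpha^{[z]}$.
\end{claim}

\begin{proof}
If $\beta\in S\setminus S'$, then $a^z\in\fm_\beta^{[z]}$. The polynomial $\Phi$ is a product of $m(z-1)$ factors, each vanishing on $S'$. So if $\beta\in S'\setminus\{\alpha\}$, then $\Phi\chi\in\fm_\beta^{m(z-1)+1}$.

Modulo $\fm_\alpha^{[z]}$, the polynomial $a^z\chi$ is a unit, and $\Phi$ is the product of the linear parts at $\alpha$ of its factors. Let $\psi_l$ be the linear part of $g_l$. Complete the $\psi_l$ to a coordinate system by forms $\tau_1,\dots,\tau_s$ that restrict to the dual basis on $U$. The linear part of $x_j-x_{j-1}^q$ is $x_j-\alpha^{q^j}$, which equals $u_{1j}\tau_1+\dots+u_{sj}\tau_s$ modulo the $\psi_l$. By the choice of $J$, the polynomial $\Phi$ is congruent to a nonzero multiple of $(\psi_1\cdots\psi_{m-s}\tau_1\cdots\tau_s)^{z-1}$. This monomial is not in $\fm_\alpha^{[z]}$.
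\end{proof}

We now take a $z$-th root, a standard device in positive characteristic (see~\cite{MS}). Write
\[ \Psi=\sum_{e\in\{0,\dots,z-1\}^m}x^e\,\Psi_e^z. \]
Modulo $\fm_\beta^{[z]}$ this is $\sum_ex^e\Psi_e(\beta)^z$, and the monomials $x^e$ form a basis of $\cR_K/\fm_\beta^{[z]}$. So $\Psi\in\fm_\beta^{[z]}$ if and only if every $\Psi_e$ vanishes at $\beta$. By Claim~\ref{cl:frobenius}, some $\Psi_e$ vanishes on $S\setminus\{\alpha\}$ but not at $\alpha$. Moreover,
\[ \ideg\Psi_e\le\frac{zMD+zmD+(q+1)+(q-1)}z\le2MD+\frac{2q}z\le\frac{3\delta q}8. \]
Since $d\ge2$, we have $\delta q\ge32$, and so $\ideg\Psi_e^2\le3\delta q/4\le\delta(q-1)-1$. Thus $P=\Psi_e^2$ shows that $\alpha$ is $K$-separated from $S\setminus\{\alpha\}$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:forms}}\label{sec:pfforms}

Lemma~\ref{lem:forms} is an analogue, for powers of two, of a conjecture on permanents of Alon, Linial and Meshulam~\cite{ALM}. Yu~\cite{Yu} proved a version of that conjecture in characteristic three, using the algebra $\cT$ below and a condition like \eqref{eq:hall}. Our argument is different. It uses supports of cohomology modules, as in~\cite{Car}, and a depth argument of the kind behind the acyclicity lemma~\cite{PS}.

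Condition \eqref{eq:hall} survives field extension, so we assume $E$ is algebraically closed. Let $\cT=E[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$. For $v\in E^m$, let $v^{[c]}\in\cT$ be the $c$-th elementary symmetric function of $v_1y_1,\dots,v_my_m$. Because $y_j^2=0$,
\[ \prod_j\Big(1+y_j\sum_iu_{ij}\tau_i\Big)=\prod_i\sum_cu_i^{[c]}\tau_i^c. \]
Comparing coefficients of $(\tau_1\cdots\tau_s)^{z-1}$, we see that the lemma says
\begin{equation}\label{eq:goal}
u_1^{[z-1]}\cdots u_s^{[z-1]}\ne0\quad\text{in }\cT.
\end{equation}

\begin{claim}\label{cl:wilson}
Let $g$ be a power of two, and let $v\in E^m$ have exactly $L$ nonzero coordinates. Multiplication by $v^{[g]}$ on $\cT$ has square zero, and it is exact in every degree $j$ with $2j+g\le L$.
\end{claim}

\begin{proof}
The square is zero because $\binom{2g}g$ is even. Variables outside the support of $v$ contribute a tensor factor in nonnegative degrees. So, after rescaling, we may assume $m=L$ and $v=(1,\dots,1)$. The map from degree $j$ to degree $j+g$ is then the inclusion matrix of $j$-subsets against $(j+g)$-subsets of $[L]$.

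Wilson's theorem~\cite{Wil} says that for $2j+g\le L$ this matrix has rank $\sum_i\big(\binom Li-\binom L{i-1}\big)$ in characteristic two, where the sum is over those $0\le i\le j$ for which $\binom{j+g-i}{j-i}$ is odd. By Lucas's theorem, these are the $i$ with $\lfloor(j-i)/g\rfloor$ even. For the map from degree $j-g$ to degree $j$, the sum is over the $i$ with $\lfloor(j-i)/g\rfloor$ odd. The two ranks add up to $\binom Lj$.
\end{proof}

\paragraph{A complex.}
The elements $v^{[c]}$ satisfy the relations of divided powers, so $\cT$ is a graded module over the divided power algebra of $U$. Let $\cA$ be the subalgebra of that algebra generated by the divided powers of order less than $z$. For any basis $u_1,\dots,u_s$ of $U$, it is the commutative algebra on generators $u_i^{[h]}$, with $h<z$ a power of two, subject only to their squares being zero. Its top degree is $s(z-1)$, spanned by $\prod_iu_i^{[z-1]}$. Let $\fn$ be its maximal ideal.

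Resolve $E$ by the tensor product of the periodic resolutions for the individual generators. This shows that $H=\Ext^*_{\cA}(E,\cT)$ is the cohomology of the polynomial ring
\[ C=\cT[\xi_{ih}],\qquad\text{with differential given by multiplication by }\sum_{i,h}u_i^{[h]}\xi_{ih}. \]
Multiplication by the $\xi_{ih}$ is the Yoneda action of $\Ext^1_{\cA}(E,E)=(\fn/\fn^2)^*$, written in the basis dual to the $u_i^{[h]}$.

Give $y_j$ \emph{weight} $1$, and give $\xi_{ih}$ weight $z/2-h\ge0$. So weight is internal degree plus $z/2$ times cohomological degree, and the differential raises weight by $z/2$. The space $H$, its weights and the Yoneda action do not depend on the basis of $U$.

\begin{claim}\label{cl:vanish}
If \eqref{eq:hall} holds, then $H$ is zero in all weights less than $s(z-1)$.
\end{claim}

This gives \eqref{eq:goal}. Indeed, take a nonzero homogeneous element of largest degree in $\cA\cdot1\subseteq\cT$. It is killed by $\fn$, so it is a nonzero class in $\Ext^0$, and its weight is its degree. That degree is therefore at least $s(z-1)$.

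\begin{proof}[Proof of Claim~\ref{cl:vanish}]
We use induction on $z$. The case $z=1$ is trivial, since weights are nonnegative. Let $z=2g$.

The variables $\xi_{1g},\dots,\xi_{sg}$ have weight zero, and all the others have positive weight. So each weight space $C^\omega$ is a free module of finite rank over $\cS=E[\xi_{1g},\dots,\xi_{sg}]$. The ring $\cS$ is the coordinate ring of the degree-$g$ part of $\fn/\fn^2$. We identify the points of this space with $U$ through $u\mapsto u^{[g]}$. In coordinates this map is $(c_i)\mapsto(c_i^g)$, so it takes subspaces to subspaces of the same dimension.

Let $\omega$ be the least weight with $H^\omega\ne0$. Let $Z\subseteq U$ be an irreducible component of the support of the $\cS$-module $H^\omega$, and let $\kappa=\dim Z$. By irreducibility there is $u\in Z$ whose set $J$ of nonzero coordinates contains that of every point of $Z$. Then $\kappa\le\dim U_J$.

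Choose $J^*\supseteq J$ to minimize $|J^*|-3g\dim U_{J^*}$, and let $a=\dim U_{J^*}$. By \eqref{eq:hall} and minimality, $3ga\le|J^*|-3ga\le|J|-3g\kappa$. That is,
\begin{equation}\label{eq:support}
|J|\ge3g(a+\kappa).
\end{equation}
Let $\bar U$ be the projection of $U$ to the coordinates outside $J^*$. It has dimension $s-a$. For $J'$ disjoint from $J^*$, minimality gives $\dim\bar U_{J'}=\dim U_{J^*\cup J'}-a\le|J'|/(3g)$. So $\bar U$ satisfies \eqref{eq:hall} with $g$ in place of $z$.

Now choose the basis of $U$ so that $u_1,\dots,u_a$ span $U_{J^*}$, with $u_1=u$ if $u\ne0$. Specializing $\cS$ at the point $u$ gives the complex
\[ \bar C=\cT[\xi_{ih}:h<g],\qquad\text{with differential }u^{[g]}+\sum_i\sum_{h<g}u_i^{[h]}\xi_{ih}. \]
Its weight spaces are finite-dimensional. We bound the least weight of its cohomology in two ways.

\emph{First, $\bar C$ has nonzero cohomology in weight $\omega-(s-\kappa)g$.} Localize $C$ at the generic point of $Z$. The local ring is regular of dimension $s-\kappa$. The lowest cohomology of the localized complex is in weight $\omega$ and has finite length. Reduce the complex modulo one element of a regular system of parameters. By the long exact sequence, the lowest cohomology is now in weight $\omega-g$. It is the kernel of that element on the previous lowest cohomology, so it is again nonzero and of finite length. After $s-\kappa$ steps, the fiber at the generic point of $Z$ has nonzero cohomology in weight $\omega-(s-\kappa)g$. Ranks of matrices can only drop under specialization, so the same holds at $u\in Z$.

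\emph{Second, $\bar C$ has no cohomology in weights less than $g(a+\kappa)+(s-a)(g-1)$.} Introduce another grading, in which $y_j$ has degree $0$ for $j\in J^*$ and degree $1$ for $j\notin J^*$, and $\xi_{ih}$ has degree $-h$. Every term of the differential has degree at most zero. The part of degree zero is
\[ u^{[g]}+\sum_{i>a}\sum_{h<g}\bar u_i^{[h]}\xi_{ih}, \]
where $\bar u_i$ is the image of $u_i$ in $\bar U$. The resulting filtration is finite in each weight, so it suffices to prove the statement for this simpler differential. With it, $\bar C$ is the tensor product of two complexes.
\begin{itemize}
\item The first has the variables $y_j$ for $j\in J^*$ and $\xi_{ih}$ for $i\le a$, and differential $u^{[g]}$. It has no cohomology in weights less than $g(a+\kappa)$. This is vacuous if $a+\kappa=0$. Otherwise it follows from Claim~\ref{cl:wilson}, because $j<g(a+\kappa)$ implies $2j+g\le|J|$ by \eqref{eq:support}.
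\item The second is the complex attached to $\bar U$ and $g$, except that $\xi_{ih}$ has weight $g-h$ rather than $g/2-h$. Its cohomology is bigraded, and this change can only increase weights. By induction it has no cohomology in weights less than $(s-a)(g-1)$.
\end{itemize}
The K\"unneth formula now gives the second statement.

Together the two statements give
\[ \omega\ge(s-\kappa)g+g(a+\kappa)+(s-a)(g-1)=s(z-1)+a\ge s(z-1). \]
This proves the claim, and with it Lemma~\ref{lem:forms}.
\end{proof}

\section{Conclusion}

We have determined the linear repair bandwidth of full-length RS codes with enough subfields, for almost all failure sets of every size. We have also shown that $n^{1-\eps}$ arbitrary failures can be repaired while downloading a vanishing fraction of the file. Three questions remain.

\begin{enumerate}
\item Is the worst failure set more expensive than a typical one? For $r=n^{1-\eps}$, our bounds leave a gap between $\Omega(n)$ and $n(\log n)^{1-c}$. Theorem~\ref{thm:worst} is also limited to characteristic two.
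\item Are subfields necessary? When $t$ is prime, our constructions give nothing at high rates, and Theorem~\ref{thm:lower} may not be tight.
\item Does Theorem~\ref{thm:lower} hold for nonlinear schemes, or for all scalar MDS codes over fields of size about $n$?
\end{enumerate}

\end{document}
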